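# Chern classes of linear orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear orbit of a hypersurface in $\mathbb P^n$ is the set of its translates under $\mathrm{PGL}(n+1)$. We give closed formulas for the Chern–Schwartz–MacPherson class of the linear orbit of every plane curve and of every configuration of hyperplanes, whether or not the orbit is small. The degree of the orbit closure, which was known in these cases, is the leading term. The whole class gives the Euler characteristics of all general linear sections of the orbit. For an arbitrary hypersurface we express the class through Newton polyhedra on the flag variety.

## §0. Introduction

A complex hypersurface $X\subset\mathbb P^n$ of degree $d$ is a point of a projective space $\mathbb P^N$, and its translates under $\mathrm{PGL}(n+1)$ form its 'linear orbit' $\mathcal O_X$. The orbit is 'small' when the stabilizer is infinite. In [7], Aluffi and Faber list the plane curves with small orbit, and compute the 'predegree polynomial', hence the degree of the orbit closure, of any configuration of lines. They name characteristic classes among the further invariants that one might compute. These are the subject of this paper.

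The degree counts the points in a zero-dimensional linear section of $\mathcal O_X$, and it is the leading term of the Chern–Schwartz–MacPherson class $c_{SM}(\mathcal O_X)$. The whole class gives the Euler characteristics of the general linear sections of every dimension. When the stabilizer is finite, it gives all their Betti numbers.

We extend the predegree polynomial to a 'Chern polynomial' (§1). We compute it in closed form for all configurations of hyperplanes in all dimensions (Theorem 2.1), and for all plane curves, possibly singular, reducible or nonreduced (Theorem 3.1). Along the way we obtain the class of every small orbit in the list of [7] (Corollary 3.5). For a plane curve the main term is simple: integrate one universal polynomial over the Newton polygon of the curve in each coordinate triangle, and average over the triangles with respect to the Euler characteristic. In §4 we treat an arbitrary hypersurface; there the formula requires a resolution on the flag variety.

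Earlier work concerns the fundamental class of the orbit closure. Its degree is known for all plane curves [5]–[8] and for configurations of planes in $\mathbb P^3$ [22]. For configurations of hyperplanes, the Chow class was found by Li [21], the equivariant class by Lee, Patel, Spink and Tseng [19], and the $K$-class by Berget and Fink [11]. Equivariant classes for many plane curves and for representations of $\mathrm{GL}(2)$ are in [20] and [14]. Euler characteristics of linear sections were computed by Kiritchenko [17] for reductive groups with a linear system invariant on *both* sides, which is not the case here. We know of no earlier formula for the Chern classes of linear orbits of arbitrary plane curves or configurations of hyperplanes. In §3 we use the classification in [7] and one result of [9], recalled in §3.2.

## §1. Chern polynomials

### §1.1. Definitions

Let $f:U\to P$ be a morphism to a projective variety, and let $L$ be a divisor class on $P$. Put
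$$\langle U;L\rangle=\int_P e^L\cap c_*(f_*1_U),\qquad \langle U;L\rangle_y=\chi\big(P,\,mC_y(f)\otimes\mathcal O(L)\big).$$
Here $c_*$ is MacPherson's transformation and $mC_y$ is the motivic Chern class [12]. We define $\langle\psi;L\rangle$ likewise for a constructible function $\psi$. Both symbols are additive in $U$ and polynomial in $L$. Neither changes if $f$ is lifted to another projective variety over $P$. By [12],
$$\langle U;L\rangle=\lim_{y\to-1}\langle U;L/(1+y)\rangle_y.\tag{1.1}$$

A *log compactification* of $U$ is a nonsingular projective $Y\supset U$ such that $D=Y\smallsetminus U$ is a divisor with simple normal crossings. On $Y$ the two classes of $U$ are (cf. [2], [12])
$$c(TY(-\log D))\qquad\text{and}\qquad\sum_p y^p\,\Omega^p_Y(\log D)(-D).\tag{1.2}$$

Let $G=\mathrm{PGL}(n+1)$, and let $F$ be an equation of $X$. Then $G$ maps to the projective space of matrices, and to $\mathbb P^N$ by $\varphi\mapsto F\circ\varphi$. Let $H$ and $W$ be the respective hyperplane classes. The *Chern polynomial* of $X$ and its motivic version are
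$$\Phi_X(s,t)=\langle G;sH+tW\rangle,\qquad \Phi^y_X(s,t)=\langle G;sH+tW\rangle_y .$$
The part of $\Phi_X$ of degree $\dim G$ is $\sum(\int H^iW^j)\,s^it^j/i!\,j!$, so it carries exactly the information of the predegree polynomial of [7]. Throughout we write $a=s+dt$.

Let $\gamma_j$ be the degree of the $j$-dimensional part of $c_{SM}(\mathcal O_X)\in A_*\mathbb P^N$. Thus $\langle\mathcal O_X;tW\rangle=\sum\gamma_jt^j/j!$.

**Lemma 1.1.** *Let $S$ be a maximal torus of $\mathrm{Stab}(X)$, and let $A$ be the number of components of its normalizer in $\mathrm{Stab}(X)$. Then*
$$A\,\langle\mathcal O_X;tW\rangle=\langle S\backslash G;tW\rangle=\lim_{y\to-1}(-1-y)^{-\dim S}\,\Phi^y_X\Big(0,\frac t{1+y}\Big).$$
*If $S$ is trivial, this equals $\Phi_X(0,t)$.*

*Proof.* The fibers of $S\backslash G\to\mathcal O_X$ are isomorphic to $S\backslash\mathrm{Stab}(X)$. Their Euler characteristic is that of the $S$-fixed locus, which is a union of $A$ affine spaces. The map $G\to S\backslash G$ is a Zariski locally trivial torus bundle, and $\chi_y(\mathbb G_m)=-1-y$. Now apply (1.1). ∎

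*Remark.* By [4], the section of $\mathcal O_X$ by $k\ge1$ general hyperplanes has Euler characteristic $\sum_j(-1)^{j-k}\binom{j-1}{k-1}\gamma_j$. If the stabilizer is finite, this section is nonsingular and affine. By the Lefschetz theorem [16] it has the Betti numbers of $G$ below the middle degree. So the $\gamma_j$ determine all its Betti numbers.

### §1.2. Frames

Let $V$ be the space of linear forms, and let $B\subset(\mathbb PV)^{n+1}$ be the variety of ordered $(n+1)$-tuples of independent hyperplanes. Let $h_0,\dots,h_n$ be the hyperplane classes of the factors. Our formulas involve the symmetric polynomials
$$T(u)=\Big\langle B;\sum u_ih_i\Big\rangle,\qquad T^y(u)=\Big\langle B;\sum u_ih_i\Big\rangle_y .$$

These are explicit. The spans $V_i$ of the first $i+1$ forms fiber $B$ over the flag variety of $V$, with fibers $\prod_i(\mathbb PV_i\smallsetminus\mathbb PV_{i-1})$. The logarithmic cotangent bundle of the $i$-th factor is $V_{i-1}^\vee\otimes\mathcal O(-1)$. Pushing forward and localizing on the flag variety gives
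$$\sum_{u>0}T^y(u)q^u=\mathrm{Sym}_z\Big[\prod_i\frac{q_iz_i}{1-q_iz_i}\prod_{j<i}\frac{1+yq_iz_j}{1-q_iz_j}\cdot\frac{1+yz_i/z_j}{1-z_i/z_j}\Big].$$
Here $\mathrm{Sym}_z$ means: sum over the permutations of $z_0,\dots,z_n$, and then set all $z_i=1$.

For $n=2$ one can compute $T$ directly. The function $1_B$ equals $1$, minus the push-forward of $1$ from the variety of points with three lines through them, plus the indicator of the small diagonal. Let $e_i$ be the elementary symmetric functions of $u$. The three terms are
$$\prod_i\big(3+3u_i+\tfrac{u_i^2}2\big)-[k^2]\,(1+k)^3\prod_i\Big((2+u_i)(1+\tfrac{ku_i}2)-\tfrac{k^2u_i^2}2\Big)+\big(3+3e_1+\tfrac{e_1^2}2\big),$$
where $[k^2]$ extracts the coefficient of $k^2$. Hence
$$T=6+6e_1+e_1^2+6e_2+\tfrac32e_1e_2+\tfrac{15}2e_3+2e_1e_3+\tfrac14e_2^2+\tfrac12e_2e_3+\tfrac18e_3^2.\tag{1.3}$$

Let $\Delta=\{u\ge0:\sum u_i=1\}$. Let $S$ be a subtorus of codimension $k$ in the diagonal torus of $G$. Let $\Pi$ be a $k$-dimensional lattice polytope in a multiple of $\Delta$, such that the monomials $x^u$, $u\in\Pi$, have the same $S$-weight. View the rows of $\varphi$ as linear forms $X_i$. The products $(X^u)_{u\in\Pi}$ map $S\backslash G$ to a projective space, whose hyperplane class we call $L_\Pi$. Integrals over polytopes use the measure for which the lattice has covolume $1$. The next lemma is a relative form of a standard toric computation (cf. [13]).

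**Lemma 1.2.**
$$\langle S\backslash G;L_\Pi\rangle_y=(1+y)^k\sum_{u\in\operatorname{int}\Pi}T^y(u),\qquad\langle S\backslash G;L_\Pi\rangle=\int_\Pi T,$$
*where the sum is over the lattice points of the relative interior.*

*Proof.* The map $S\backslash G\to B$ is a principal torus bundle, which extends to $(\mathbb PV)^{n+1}$. Choose a log compactification $\overline B$ over $(\mathbb PV)^{n+1}$, and a nonsingular projective fan refining the normal fan of $\Pi$. The associated toric bundle $\pi:Y\to\overline B$ is a log compactification of $S\backslash G$, and $L_\Pi$ is the line bundle of $\Pi$ on it.

The relative logarithmic cotangent bundle is trivial of rank $k$, and the ideal of the toric boundary is $\omega_\pi$. By toric vanishing,
$$R\pi_*(\omega_\pi\otimes L_\Pi)=\bigoplus_{u\in\operatorname{int}\Pi}\mathcal O\Big(\sum u_ih_i\Big).$$
With (1.2) this gives the first formula. Apply it to $m\Pi$ with $1+y=1/m$. As $m\to\infty$, the Riemann sums and (1.1) give the second. ∎

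The class $L_\Pi$ is additive under Minkowski sums. By polynomiality, the second formula therefore extends to nonnegative real combinations of polytopes.

### §1.3. Specialization

Let $U$ be nonsingular, open and dense in a projective variety $\Gamma$. Let $E$ be an effective Cartier divisor on $\Gamma$ disjoint from $U$. Take a log compactification $\pi:Y\to\Gamma$ and write $\pi^*E=\sum m_iD_i$. Set
$$\psi=\pi_*\sum_i m_i1_{D_i^\circ},\qquad D_i^\circ=D_i\smallsetminus\bigcup_{j\ne i}D_j .$$
By A'Campo's formula [1], $\psi(x)$ is the Euler characteristic of the intersection of $U$ with the Milnor fiber of $E$ at $x$. So $\psi$ is independent of $Y$, and it commutes with smooth pull-back. We call it the *specialization function* of $E$. The following is a form of Verdier specialization (cf. [3]).

**Lemma 1.3.** $\ \frac d{dt}\langle U;L-tE\rangle=-\langle\psi;L-tE\rangle$.

*Proof.* The restriction of $c(TY(-\log D))$ to $D_i$ is the logarithmic Chern class of $D_i^\circ$. Hence $\pi^*E\cap c_*(1_U)=\sum m_i\,c_*(1_{D_i^\circ})$. ∎

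## §2. Configurations of hyperplanes

Let $X$ have equation $\prod\ell_i^{r_i}$, with $\ell_i\in V$. Consider the poset consisting of $V$ and of the subspaces spanned by subsets of the $\ell_i$. Let $\mu$ be its Möbius function, and put $r(K)=\sum_{\ell_i\in K}r_i$. For a chain $\mathbf K:0=K_0\subsetneq\dots\subsetneq K_k=V$ in this poset, let
$$\varepsilon_{\mathbf K}=\prod_{j=1}^k\big(-\mu(K_{j-1},K_j)\big),\qquad \Pi_{\mathbf K}=\Big\{u\in a\Delta:\ \sum_{i<\dim K_j}u_i\ge t\,r(K_j)\ \text{ for }0<j<k\Big\}.$$

**Theorem 2.1.** *For every configuration of hyperplanes in $\mathbb P^n$ and all positive integers $s,t$,*
$$\Phi_X(s,t)=\sum_{\mathbf K}\varepsilon_{\mathbf K}\int_{\Pi_{\mathbf K}}T,\qquad \Phi^y_X(s,t)=(1+y)^n\sum_{\mathbf K}\varepsilon_{\mathbf K}\sum_{u\in\operatorname{int}\Pi_{\mathbf K}}T^y(u).$$
*In particular these polynomials, and the class $A\,c_{SM}(\mathcal O_X)$, depend only on $n$, the matroid and the multiplicities.*

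For example, let $n=2$. Let the lines $L_i$ meet at points $p$, of multiplicity $m_p$ on $X$. The coefficients $\varepsilon$ of the chains refining a given chain add up to $1$, so inclusion–exclusion turns the first formula into
$$\Phi_X=\int_{a\Delta}T-\sum_i\int_{u_0<tr_i}T-\sum_p\int_{u_0+u_1<tm_p}T+\sum_{p\in L_i}\int_{\substack{u_0<tr_i\\u_0+u_1<tm_p}}T .$$
Replacing $T$ by the last term of (1.3) gives the predegree polynomial computed in Theorem 2.8 of [7]. The integrals indexed by the points then become the contributions in Lemma 2.9(1) there.

The proof rests on an identity between line bundles. Its shape recalls the Derksen–Fink decomposition of matroids [15], and the Koszul relations used are of the kind found in [18].

*Proof of Theorem 2.1.* For $K\ne0$, the rule $\ell\mapsto\ell\circ\varphi$ defines a map $G\to\mathbb P\mathrm{Hom}(K,V)$. Choose a log compactification $Y$ of $G$ to which all these maps extend, and let $H_K$ be the pull-back of $\mathcal O(1)$. Write $H_i$ when $K$ is spanned by $\ell_i$, and put $W_K=\bigotimes_{\ell_i\in K}H_i^{tr_i}$. Then $H_V=\mathcal O(H)$ and $W_V=\mathcal O(tW)$.

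Fix $K\neq0$. For $\ell_i\in K$, restriction of homomorphisms gives a section of $H_K\otimes H_i^{-1}$. If the $\ell_i$ with $i\in I$ span $K$, these sections have no common zero. The Koszul complex then gives $\prod_{i\in I}(1-H_i/H_K)=0$ in the Grothendieck ring of $Y$. Hence $\prod_{i\in I}\kappa_i=0$ as well, where $\kappa_i=1-(H_i/H_K)^{tr_i}$. Now
$$\sum_{K'\subset K}\mu(K',K)\,W_{K'}H_K^{-t\,r(K')}=\sum_{I}(-1)^{|I|}\prod_{i\in I}\kappa_i\sum_{\operatorname{span}I\subset K'\subset K}\mu(K',K)=0,$$
because the inner sum vanishes unless $I$ spans $K$. Solving for $W_K$ and iterating, we get
$$\mathcal O(sH+tW)=\sum_{\mathbf K}\varepsilon_{\mathbf K}\,H_V^s\prod_jH_{K_j}^{t(r(K_j)-r(K_{j-1}))}.$$

For a given chain, choose coordinates in which each $K_j$ is spanned by the first $\dim K_j$ variables. Then $H_{K_j}$ is the line bundle of the corresponding face of $\Delta$. The term indexed by $\mathbf K$ is the line bundle of a Minkowski sum of these nested faces, and that sum is $\Pi_{\mathbf K}$. Apply Lemma 1.2. ∎

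## §3. Plane curves

### §3.1. The result

Let $C$ be any plane curve of degree $d$, with equation $F$. Let $C_i$ be its nonlinear components, of degree $d_i$ and multiplicity $r_i$. The formula has three ingredients.

First, let $\mathcal T$ be the variety of unordered triples of nonconcurrent lines; it has Euler characteristic $1$. For $\tau\in\mathcal T$, let $N_\tau\subset d\Delta$ be the convex hull of the exponents of $F$ in coordinates with coordinate triangle $\tau$. Put
$$\Lambda_C=\int_{\mathcal T}\Big(\int_{s\Delta+tN_\tau}T\Big)\,d\chi(\tau).$$
This is a finite sum: each polygon is weighted by the Euler characteristic of the set of triangles producing it.

Second, let
$$\begin{aligned}J(\sigma)={}&(2a^2+12a+12)\frac{\sigma^3}{3!}+(5a^2+12a-24)\frac{\sigma^4}{4!}+(5a^2-30a-96)\frac{\sigma^5}{5!}\\&+(2a^2-66a+12)\frac{\sigma^6}{6!}+(264-36a)\frac{\sigma^7}{7!}+192\,\frac{\sigma^8}{8!}.\end{aligned}\tag{3.1}$$
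Primes denote derivatives in $\sigma$.

Third, at $p\in C$ choose coordinates with $p=(1:0:0)$ and with $x_1=0$ a general line through $p$. The *formal branches* at $p$ are the distinct Puiseux series $x_2=\beta(x_1)$ with $\beta(0)=0$ that solve $F(1,x_1,x_2)=0$. Let $r_\beta$ be the multiplicity of the root $\beta$. If $\beta$ is not linear, let $c_\beta$ be its first exponent greater than $1$. Let $r_\beta(c)$ be the sum of the $r_{\beta'}$ over all $\beta'$, including $\beta$, with $\operatorname{ord}(\beta-\beta')>c$. Put
$$\Theta_p=\sum_{\beta\text{ nonlinear}}r_\beta\int_{c_\beta}^\infty\left(\frac{J(t\,r_\beta(c))}{r_\beta(c)}-\frac{J(t\,r_\beta)}{r_\beta}\right)dc.$$
The integrand is a step function of bounded support. It is zero unless two formal branches agree up to and including their first nonlinear term. For instance, $\Theta_p=0$ at nonsingular points, ordinary multiple points and ordinary cusps. For the cusp $x_2=x_1^2\pm x_1^{5/2}$ we get $\Theta_p=\frac12J(2t)-J(t)$.

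**Theorem 3.1.** *The Chern polynomial of an arbitrary plane curve is*
$$\Phi_C(s,t)=\Lambda_C-\sum_p\Theta_p-s\sum_id_i\,J'(tr_i).$$
*In particular, if the stabilizer is finite, then $|\mathrm{Stab}(C)|\sum_j\gamma_jt^j/j!$ is the value of $\Lambda_C-\sum_p\Theta_p$ at $s=0$.*

For example, let $C$ be nonsingular of degree $d\ge3$, with only ordinary flexes. Let $I_k$ be the integral of $T$ over $\{u\in a\Delta:u_1+ku_2\le kt\}$. Formula (3.3) below gives
$$\Lambda_C=\int_{a\Delta}T-3d(d-2)I_3+(4d^2-9d)I_2 .$$
With $A=|\mathrm{Stab}(C)|$, we find $\gamma_j=0$ for $j\le3$, and
$$\begin{aligned}A\gamma_8&=d^8-1372d^4+7992d^3-15879d^2+10638d,\\A\gamma_7&=6d^7-2520d^4+14574d^3-28980d^2+19440d,\\A\gamma_6&=18d^6-1575d^4+8100d^3-14373d^2+8370d,\\A\gamma_5&=30d^5-360d^4+960d^3+90d^2-1620d,\\A\gamma_4&=18d^4-288d^3+1098d^2-1188d.\end{aligned}$$
The first line is the formula of [5].

For a general cubic, $A=18$, so $\gamma_8=12$ and the other $\gamma_j$ vanish. A general plane section of the orbit should then have Euler characteristic $-84$. Indeed, it is a curve of degree $12$ and genus $31$ with its $24$ cusps removed. For $d=4$ the five numbers are $14280$, $0$, $-7560$, $-5040$, $-1008$. All are divisible by $168$, as the Klein quartic requires.

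The rest of this section proves the theorem.

### §3.2. The specialization function

Let $\Gamma\subset\mathbb P^8\times\mathbb P^N$ be the closure of the graph of $\varphi\mapsto F\circ\varphi$. It is the blow-up of $\mathbb P^8$ along a scheme supported on the matrices with image in $C$. The exceptional divisor $E$ has class $dH-W$, and $G$ acts on $\Gamma$ on the right. We need the specialization function $\psi$ of $E$ with respect to $U=G$.

In suitable coordinates, an injective one-parameter subgroup of $G$ is $\lambda(z)=\mathrm{diag}(1,z^{b_1},z^{b_2})$, with $0\le b_1\le b_2$ coprime. Its *weighted flag* $\omega$ consists of the weights, of the line $x_2=0$ if $b_1<b_2$, and of the point $x_1=x_2=0$ if $b_1>0$. We call such coordinates *adapted* to $\omega$.

Choose one $\lambda$ for each $\omega$, and write $F\circ\lambda(z)=z^{w(\omega)}F_\omega+\cdots$, with $F_\omega\ne0$. Define
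$$j_\omega:\lambda\backslash G\to\Gamma,\qquad\varphi\mapsto\lim_{z\to0}\lambda(z)\varphi=(\lambda(0)\varphi,\,F_\omega\circ\varphi).$$
If $b_1>0$ and $F_\omega$ is a monomial in some adapted coordinates, then $j_\omega$ factors through a $\mathbb G_m$-bundle, so $j_{\omega*}1=0$. Call the remaining $\omega$ with $w(\omega)>0$ *active*.

A point of some $C_i$ is *ordinary* if it is a nonsingular point of the support of $C$ and not a flex. At an ordinary point there is exactly one active flag: the tangent flag with weights $(0,1,2)$. There are only finitely many other active flags.

A *cluster* at $p$ consists of a rational number $c$ and of the set of formal branches that agree modulo $x_1^c$ with a nonlinear branch $\beta$. We require that $c>c_\beta$, and that the coefficients of $x_1^c$ in these branches are not all equal. Let $\delta_j$ be the distinct coefficients, and let $r_j$ be the total multiplicity of the branches with coefficient $\delta_j$. Put $r=\sum r_j$. The *weight* of the cluster is
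$$w_\beta(c)=\sum_{\beta'}r_{\beta'}\min\big(c,\operatorname{ord}(\beta-\beta')\big),$$
summed over all formal branches at $p$. To the cluster we attach the orbit $O$ of
$$\Big(\alpha,\ x_0^{d-2r}\prod_j(q-\delta_jx_0^2)^{r_j}\Big).\tag{3.2}$$
Here $\alpha$ has image $p$ and kernel $x_0=0$, and $q$ is a nonsingular conic tangent to $x_0=0$. The stabilizer has identity component $\mathbb G_a$; let $A_O$ be its number of components.

We use the following result of Aluffi and Faber ([9], main theorem of part I and Theorem 2.1 of part II; see also [8], §2).

**Fact.** *The cycle $[E]$ is the sum of $\sum_{\rm clusters}w_\beta(c)A_O\,[\overline O]$ and of a combination of components whose general point is fixed by a subgroup $\mathbb G_m$.*

(In [8] and [9], the $\ell$ Galois conjugates of a cluster are collected in one term, which carries a factor $\ell$.)

**Proposition 3.2.**
$$\psi=\sum_{\omega\ \rm active}w(\omega)\,j_{\omega*}1+\sum_{\rm clusters}w_\beta(c)A_O\,1_O .$$

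*Proof.* Fix $x=(\alpha,f)\in E$ and a maximal torus $S$ of its stabilizer. Choose a $G$-equivariant log compactification $\pi:Y\to\Gamma$. The Euler characteristic of an $S$-variety equals that of its fixed locus.

Suppose $y\in\pi^{-1}(x)\cap D_i^\circ$ is fixed by $S$. Then $S$ acts on the normal line to $D_i$ at $y$ by a character. The fixed locus of the kernel of this character is nonsingular and transversal to $D_i$ at $y$, so it meets $G$. Since $S$ acts freely on $G$, the character is injective.

*Case $\dim S=2$.* There is no such $y$, and $S$ has no fixed point on any $\lambda\backslash G$. Both sides vanish at $x$.

*Case $\dim S=1$.* Identify $S$ with $\mathbb G_m$ so that it acts on $\mathcal O(E)_x$ with weight $w\ge0$. At a point $y$ as above, the normal weight $\epsilon=\pm1$ satisfies $m_i\epsilon=w$, with $m_i>0$. Likewise, a fixed point in $j_\omega^{-1}(x)$ is a coset of some $\varphi$ with $\varphi z\varphi^{-1}=\lambda(z)^{\pm1}$, and then $w=\pm w(\omega)$. If $w=0$, both sides therefore vanish. Assume $w>0$. Then all these signs are positive, and $m_i=w$.

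Let $\mathcal A=\{\varphi\in G:\lim_{z\to0}\varphi z=x\}$. Taking limits in $Y$ maps $\mathcal A/S$ to the fixed locus in $\pi^{-1}(x)$. By the Białynicki-Birula theorem, the fiber over a point lying on exactly $k$ components of $D$ is either empty or of the form $(\mathbb A^e\times\mathbb G_m^k)/S$. It has Euler characteristic $0$ if $k\ge2$. If $k=1$ it is nonempty, because $\epsilon=1$, and it has Euler characteristic $1$. Hence
$$\psi(x)=w\,\chi(\mathcal A/S).$$

Partition $\mathcal A$ according to the weighted flag $\omega$ of $z\mapsto\varphi z\varphi^{-1}$. The flags that occur are active, finite in number, and satisfy $w(\omega)=w$. The one-parameter subgroups with flag $\omega$ are permuted simply transitively by the unipotent group
$$\{g:\lim_{z\to0}\lambda(z)^{-1}g\lambda(z)=1\}.$$
Left multiplication by this group preserves the $\omega$-part of $\mathcal A$. Indeed, if $\varphi z=\lambda(z)\varphi$, then $g\varphi z=(\varphi z)\cdot\varphi^{-1}\lambda(z)^{-1}g\lambda(z)\varphi$, and the last factor tends to $1$. So the $\omega$-part of $\mathcal A/S$ is the product of an affine space with
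$$\{\varphi\in\mathcal A:\varphi z\varphi^{-1}=\lambda(z)\}/S.$$
This last set is the fixed locus of $S$ in $j_\omega^{-1}(x)$. The formula follows at $x$.

*Case $\dim S=0$.* Now $x$ is not in the image of any $j_\omega$. We show that its stabilizer has dimension $1$.

Suppose $\alpha$ has rank $2$. Its image is a line $x_2=0$ of $C$; write $F=x_2^mF_1$ with $x_2\nmid F_1$. Then $f=Z^m\,(F_1\circ\alpha)$ for some linear form $Z$. The homologies with center $\ker\alpha$ and a suitable axis form a $\mathbb G_m$ fixing $x$, a contradiction. So $\alpha$ has rank $1$.

If the stabilizer had dimension at least $2$, then $f$ would be fixed by a unipotent group of dimension at least $2$. By the classification in [7], §1, $f$ would consist of concurrent lines. The homologies centered at their common point, with a suitable axis, would preserve the line $\ker\alpha$ and so fix $x$. This is again a contradiction.

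Thus the orbit of $x$ is dense in a component of $E$. By the projection formula, $\psi(x)$ is the multiplicity of that component in $[E]$, which is given by the Fact. ∎

### §3.3. Small orbits

From now on $a$ is fixed and $s=a-dt$. Put $L_t=sH+tW=aH-tE$.

Let $\mathcal Q\subset\mathbb P^2\times\mathbb P^5$ be the variety of pairs $(X,q)$, where $X$ is a line and $q$ is a nonsingular conic tangent to it. Let $h,k$ be the two hyperplane classes. For the moment, *define* $J$ by
$$J''(\sigma)=2\,\langle\mathcal Q;(a-2\sigma)h+\sigma k\rangle,\qquad J(0)=J'(0)=0.$$
We will see that this agrees with (3.1).

**Claim 3.3.** *Let $p$ be an ordinary point of a component of multiplicity $r$. Over the matrices with image $p$ we have $\psi=2r\,1_{\mathcal Q}$. Here $(X,q)$ stands for the matrix with image $p$ and kernel $X$, together with the curve $X^{d-2r}q^r$.*

*Proof.* There is no cluster at $p$. The only active flag has $w=2r$ and $F_\omega=x_0^{d-2r}(x_1^2-x_0x_2)^r$, after rescaling. The map $j_\omega$ fibers $\lambda\backslash G$ over $\mathcal Q$ in affine lines. Apply Proposition 3.2. ∎

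For any weighted flag, let $K_\omega(t)=\langle\lambda\backslash G;j_\omega^*L_t\rangle$. We compare this with a quantity $K^\circ_\omega(t)$ defined by polygons. For a triangle $\tau$ adapted to $\omega$, integrate $T$ along the face of $s\Delta+tN_\tau$ on which $b_1u_1+b_2u_2$ is smallest; a vertex gives $0$. Then $K^\circ_\omega(t)$ is the Euler integral of the result over the adapted triangles. It has the following explicit description.

— If $0<b_1<b_2$, the adapted triangles form an affine space and all give the same face. So $K_\omega^\circ$ is the integral along $(s,0,0)+t\Pi$, where $\Pi$ is the Newton polygon of $F_\omega$.

— Otherwise $F_\omega$ is a power of one variable times a binary form $\prod\ell_j^{r_j}$ in the two variables of equal weight. The adapted triangles form an affine bundle over the unordered pairs of distinct points of $\mathbb P^1$. Both the set of all such pairs and the set of those containing a given point have Euler characteristic $1$. So $K^\circ_\omega$ is the integral along the face for general $\tau$, minus the sum over $j$ of the integrals along an end segment of length $tr_j$.

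**Proposition 3.4.** (i) *For every $\omega$,*
$$K_\omega(t)=K^\circ_\omega(t)-\sum_jJ'(tr_j),$$
*where the $r_j$ are the multiplicities of the nonlinear irreducible factors of $F_\omega$.*

(ii) *For the orbit $O$ of* (3.2),
$$A_O\,\langle O;L_t\rangle=J'(tr)-\sum_jJ'(tr_j).$$

(iii) *$J$ is the polynomial* (3.1).

*Proof.* (i) Suppose first that two weights are equal, so that $F_\omega$ has no nonlinear factor. Let $H'$ be the hyperplane class of the map given by the two rows of equal weight. Let $h_j'$ be that of the map given by $\ell_j\circ\varphi$. As in §2, the classes $H'-h'_j$ are represented by pairwise disjoint divisors. Hence
$$e^{-t\sum r_j(H'-h'_j)}=1+\sum_j\big(e^{-tr_j(H'-h'_j)}-1\big).$$
Insert this in $e^{L_t}$, and apply Lemma 1.2 to each term, with $\ell_j$ as a coordinate. The result is the description of $K^\circ_\omega$ just given.

Now let $0<b_1<b_2$. Then $F_\omega$ is a monomial times
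$$\prod_j(x_1^{b_2}-\rho_jx_0^{b_2-b_1}x_2^{b_1})^{r_j},$$
with distinct $\rho_j\neq0$. If this product is empty, both sides vanish. Otherwise let $P$ be the $\mathbb P^1$-bundle over $(\mathbb PV)^3$ with fiber coordinate $(X_1^{b_2}:X_0^{b_2-b_1}X_2^{b_1})$. The complement of its two distinguished sections is $\lambda\backslash M$, where $M\subset\mathbb P^8$ consists of the matrices with no zero row.

The coefficients of $F_\omega\circ\varphi$ are sections of $L_\Pi$ on $P$, with no common zero on the two distinguished sections. Blow up their zero scheme. The exceptional divisor $E'$ satisfies $W=L_\Pi-E'$.

Since $M\to\lambda\backslash M$ is smooth, the specialization function of $E'$ pulls back to that of the curve $F_\omega=0$ over $M$. The base points in $M$ are the rank one matrices whose image is a point of this curve off the coordinate triangle. These points are ordinary, and $\lambda$ permutes those on each component simply transitively. By Claim 3.3, the specialization function of $E'$ is $\sum_j2r_j1_{\mathcal Q}$, with one copy of $\mathcal Q$ for each $j$.

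On the $j$-th copy we have $h_0=h$, $L_\Pi=dh$ and $E'=r_j(2h-k)$. Lemmas 1.3 and 1.2 now give
$$K_\omega(t)=\langle\lambda\backslash G;sh_0+tL_\Pi\rangle-\sum_j\int_0^tr_jJ''(\theta r_j)\,d\theta=K^\circ_\omega(t)-\sum_jJ'(tr_j).$$

(ii) Consider the vector bundle $\mathrm{Sym}^2V\otimes\mathcal O(2h)$ over $\mathbb PV$. Let $U$ be the set of its elements $q/X^2$ with $(X,q)\in\mathcal Q$. This is a single orbit, with stabilizer $\mathbb G_a\rtimes\mathbb Z/2$. So $U$ covers $O$ with degree $A_O/2$.

Complete the bundle by a divisor $E_\infty$, and blow up the disjoint sections $q=\delta_jX^2$, with exceptional divisors $E_j$. Fiberwise, $U$ is a cone with vertex at any one of these sections. Hence, on the closure of $U$, each of the disjoint divisors $E_\infty$, $E_j$ has specialization function $1_{\mathcal Q}$.

The hyperplane class of the conic $q-\delta_jX^2$ is $2h+E_\infty-E_j$. Therefore
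$$L_t=ah+t\,rE_\infty-t\sum r_jE_j,\qquad E_\infty|_{E_\infty}=k-2h,\qquad E_j|_{E_j}=2h-k.$$
By Lemma 1.3,
$$2\,\frac d{dt}\langle U;L_t\rangle=rJ''(tr)-\sum_jr_jJ''(tr_j).$$
Also $\langle U;ah\rangle=0$, since $\mathbb G_m$ acts freely on the fibers of $U\to\mathbb PV$. Integrating gives (ii).

(iii) Apply (i) to $F=F_\omega=x_1^2-x_0x_2$, for which $K_\omega=J''/2$. We get
$$J''(\sigma)+2J'(\sigma)=2\int_0^\sigma T(a-\sigma-v,\,2v,\,\sigma-v)\,dv.$$
By (1.3), the coefficients of $\sigma^j/j!$ on the right, for $j=1,\dots,7$, are
$$2a^2+12a+12,\quad9a^2+36a,\quad15a^2-6a-144,\quad12a^2-126a-180,$$
$$4a^2-168a+288,\quad720-72a,\quad384.$$
The unique solution with $J(0)=J'(0)=0$ is (3.1). ∎

With Lemma 1.1, this covers all twelve types in the classification of [7].

**Corollary 3.5.** *Let $C$ have small orbit, let $S$ and $A$ be as in Lemma 1.1, and set $a=dt$. Then $A\sum\gamma_jt^j/j!$ equals:*

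* *$T(tr_0,tr_1,tr_2)$, if $\dim S=2$, so that $F=x_0^{r_0}x_1^{r_1}x_2^{r_2}$;*
* *the expression in Proposition 3.4(i), if $\dim S=1$, where $\lambda$ parametrizes $S$ and $F=F_\omega$;*
* *the expression in Proposition 3.4(ii), if $\dim S=0$, so that $C$ is a curve as in* (3.2).

For example, take three or more concurrent lines, and let $e_i$ be the elementary symmetric functions of their multiplicities. The nonzero terms are
$$A\gamma_5=30(e_2e_3-e_1e_4-e_5),\qquad A\gamma_4=36\,e_1e_3,\qquad A\gamma_3=36\,e_3 .$$
The first is the predegree in Theorem 2.5(i) of [7].

### §3.4. Proof of Theorem 3.1

Keep $a$ fixed. At $t=0$ both sides equal $\int_{a\Delta}T$, by Lemma 1.2. It remains to compare their derivatives in $t$.

On $s\Delta+tN_\tau$, the minimum of $b_1u_1+b_2u_2$ is $t\,w(\omega)$. So the corresponding side moves inward with speed $w(\omega)$. Summing over the sides and integrating over $\tau$, Fubini's theorem for Euler integrals gives
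$$\frac{d\Lambda_C}{dt}=-\int w(\omega)K^\circ_\omega(t)\,d\chi(\omega).\tag{3.3}$$
Only active flags contribute. On the other hand, $d\Phi_C/dt=-\langle\psi;L_t\rangle$ by Lemma 1.3.

Let $C_i^\circ$ be the set of ordinary points of $C_i$, and let $\chi_i=\chi(C_i^\circ)$. By Claim 3.3, the part of $\psi$ over $C_i^\circ$ is $2r_i\,1_{C_i^\circ\times\mathcal Q}$. There $H$ is the sum of $h$ and the hyperplane class of $C_i$. So this part contributes $(\chi_i+sd_i)\,r_iJ''(tr_i)$ to $\langle\psi;L_t\rangle$. By Proposition 3.4(i), the same flags contribute $\chi_ir_i(J''+2J')(tr_i)$ to the integral in (3.3).

Propositions 3.2 and 3.4 account for all other terms, and give
$$\frac d{dt}(\Phi_C-\Lambda_C)=\sum_i\big(2\chi_ir_iJ'(tr_i)-sd_ir_iJ''(tr_i)\big)+\sum_p\Psi_p.\tag{3.4}$$
Here $p$ runs over the nonordinary points of the $C_i$, and
$$\Psi_p=\sum_{\omega\text{ at }p}w(\omega)\sum_jJ'(tr_j)-\sum_{\text{clusters at }p}w_\beta(c)\Big(J'(tr)-\sum_jJ'(tr_j)\Big).$$

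We distribute $\Psi_p$ among the nonlinear formal branches. A nonlinear factor of $F_\omega$ of multiplicity $r_j$ corresponds to branches tangent to the line of $\omega$, with $c_\beta=b_2/b_1$. These fall into $b_1$ groups according to the coefficient of $x_1^{c_\beta}$, and each group has total multiplicity $r_j=r_\beta(c_\beta)$. Factoring $F$ into formal branches shows that $w(\omega)=b_1w_\beta(c_\beta)$. The clusters correspond to the jumps of $r_\beta(c)$ for $c>c_\beta$. With $g_\beta(c)=J'(t\,r_\beta(c))/r_\beta(c)$, we obtain
$$\Psi_p=\sum_\beta r_\beta\Big(w_\beta(c_\beta)g_\beta(c_\beta)+\sum_{c>c_\beta}w_\beta(c)\big(g_\beta(c)-g_\beta(c-)\big)\Big).$$

The function $w_\beta(c)$ has slope $r_\beta(c)$. For large $c$ it equals $r_\beta c+\nu_\beta$, where $\nu_\beta=\sum_{\beta'\ne\beta}r_{\beta'}\operatorname{ord}(\beta-\beta')$. Integration by parts gives
$$\Psi_p=\sum_\beta(r_\beta c_\beta+\nu_\beta)\,J'(tr_\beta)-\frac{d\Theta_p}{dt}.\tag{3.5}$$

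**Claim 3.6.** *Summing over the formal branches of $C_i$ at its nonordinary points,*
$$2\chi_ir_i+\sum_\beta(r_ic_\beta+\nu_\beta)=d\,d_i .$$

*Proof.* By Bézout's theorem, the branches $\beta'$ of the other components contribute $(d-r_id_i)d_i$ to $\sum\nu_\beta$. Let $d_i^*$ be the class of $C_i$. Intersecting $C_i$ with a general polar shows that its own branches contribute $r_i\big(d_i(d_i-1)-d_i^*\big)$.

Apply the Riemann–Hurwitz formula to general projections of $C_i$ and of its dual. A place of multiplicity $e$ gives $e$ formal branches, and its dual place has multiplicity $e(c_\beta-1)$. Hence
$$\chi_i=2d_i-d_i^*-\sum_\beta1,\qquad\chi_i=2d_i^*-d_i-\sum_\beta(c_\beta-1).$$
So $2\chi_i+\sum c_\beta=d_i+d_i^*$. Multiplying by $r_i$ and adding the two contributions above proves the claim. ∎

Substituting (3.5) and the claim in (3.4), and using $ds/dt=-d$, we get
$$\frac d{dt}\Big(\Phi_C-\Lambda_C+\sum_p\Theta_p\Big)=\sum_id_i\big(d\,J'(tr_i)-s\,r_iJ''(tr_i)\big)=-\frac d{dt}\Big(s\sum_id_iJ'(tr_i)\Big).$$
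This proves the formula for $\Phi_C$. The last assertion of the theorem follows from Lemma 1.1. ∎

## §4. Arbitrary hypersurfaces

### §4.1. A formula on the flag variety

Let $X\subset\mathbb P^n$ be any hypersurface. The initial columns of an invertible matrix $g$ span a complete flag. Let $\mathrm{Fl}$ be the variety of such flags, with tautological graded line bundles $\mathcal L_0,\dots,\mathcal L_n$. Write $F\circ g=\sum_eF_e(g)x^e$. For $v\in\{0,\dots,d\}^n$, let $\mathcal I_v$ be the ideal generated by the $F_e$ with $e_i+\dots+e_n\le v_i$ for $i=1,\dots,n$. It is unchanged when $g$ is multiplied on the right by an upper triangular matrix, so it is an ideal sheaf on $\mathrm{Fl}$.

By resolution of singularities and noetherian induction, we can partition $\mathrm{Fl}$ into finitely many nonsingular varieties $Z$ with the following property. Each $Z$ has a log compactification $\overline Z\to\mathrm{Fl}$, with boundary $D=D_1+\dots+D_k$, on which every $\mathcal I_v$ generates either $0$ or an ideal $\mathcal O(-\sum_jm_j(v)D_j)$.

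Let $\Pi_Z\subset\mathbb R^{n+k}$ be the convex hull of the positive orthants with vertices $(v,m(v))$, omitting the $v$ that give the zero ideal. Put
$$R_Z=\prod_j(1-q_j)\sum_{(v,m)\in\operatorname{int}(t\Pi_Z)}p^vq^m .$$
This is a polynomial in $p,q$ divided by $\prod_i(1-p_i)$. We evaluate it in $K(\overline Z)\otimes\mathbb Q(z_0,\dots,z_n)$ at
$$q_j=\mathcal O(-D_j),\qquad p_i=\frac{z_{i-1}\mathcal L_{i-1}}{z_i\mathcal L_i}.$$

**Theorem 4.1.** *For every hypersurface $X$ and all positive integers $s,t$,*
$$\Phi^y_X(s,t)=(1+y)^n\,\mathrm{Sym}_z\Big[\prod_{i<j}\frac{1+yz_i/z_j}{1-z_i/z_j}\sum_Z\sum_{l}y^l\,\chi\big(\overline Z,\ \Omega^l_{\overline Z}(\log D)\otimes(z_0\mathcal L_0)^{-a}\otimes R_Z\big)\Big].$$
*By Lemma 1.1, this determines $A\,c_{SM}(\mathcal O_X)$, whatever the stabilizer.*

Localization and Newton polygons were combined in [14] to compute fundamental classes for $\mathrm{GL}(2)$. We use the equivariant motivic Chern class of [10].

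*Proof.* Let $\overline G$ be the variety of complete collineations. The diagonal torus acts on it on the right, with characters $z_i$. Its fixed locus consists of $(n+1)!$ copies of $\mathrm{Fl}$, permuted by the symmetric group. Blow up the base ideal of $\varphi\mapsto F\circ\varphi$ on $\overline G$, with exceptional divisor $E$. Let $\eta$ be the push-forward to $\overline G$ of $mC_y(G)\otimes\mathcal O(-tE)$. Then $\Phi^y_X=\chi(\overline G,\eta\otimes\mathcal O(aH))$, and we compute this by localization.

The standard charts along one fixed component are given by
$$g\cdot\mathrm{diag}(1,\xi_1,\xi_1\xi_2,\dots,\xi_1\cdots\xi_n)\cdot u,$$
where $g$ runs over a local section over $\mathrm{Fl}$ and $u$ is upper unitriangular. The component is $\{\xi=0,\ u=1\}$, and on it $\mathcal O(-H)=z_0\mathcal L_0$.

Forgetting $u$ defines a smooth map from the union of these charts to the vector bundle $N=\bigoplus_ip_i^{-1}$ over $\mathrm{Fl}$, with fiber coordinates $\xi_i$. Along the fixed component, the relative cotangent bundle of this map is $\bigoplus_{i<j}z_i/z_j$. The group $G$ is the preimage of $N^\circ=\{\prod\xi_i\ne0\}$. Since $u$ acts invertibly on forms, the base ideal is the pull-back of $\sum_v\mathcal I_v\,\xi^v$. Hence, on the fixed component, $\eta$ is $\prod_{i<j}(1+yz_i/z_j)$ times the class defined in the same way by $N^\circ\subset N$ and this ideal.

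The latter class is a sum over the strata $Z$. On $N\times_{\mathrm{Fl}}\overline Z$, the ideal is monomial in the normal crossing divisors $\xi_i=0$ and $D_j$, with Newton polyhedron $\Pi_Z$. Principalize it by a toric modification, with total boundary $\widetilde D$. The logarithmic cotangent bundle of the modification is the pull-back of an extension of $\mathcal O^n$ by $\Omega_{\overline Z}(\log D)$. This accounts for $(1+y)^n\sum_ly^l\Omega^l_{\overline Z}(\log D)$.

By toric vanishing, the derived push-forward of $\mathcal O(-\widetilde D-tE)$ is the monomial ideal generated by the interior lattice points of $t\Pi_Z$. A multigraded free resolution shows that its class is $R_Z\prod_i(1-p_i)$. Finally, the localization formula divides by $\prod_i(1-p_i)\prod_{i<j}(1-z_i/z_j)$ and sums over the fixed components. ∎

### §4.2. Concluding remarks

Theorem 4.1 is not a closed formula in the sense of Theorems 2.1 and 3.1, since it depends on a resolution. For $n\ge3$ we do not have an expression in terms of classical invariants of an arbitrary hypersurface. The part of Proposition 3.2 that uses one-parameter subgroups does not depend on the dimension. What is missing is a description, like that of [9], of the limits whose stabilizer contains no torus.

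Our formulas concern the class of the orbit itself. The class of its closure is obtained by adding the class of the boundary. For a plane curve, Corollary 3.5 gives the class of each single boundary orbit. However, the boundary generally also contains a family of stars with two moduli ([9], part I), and we have not computed the class of that family.
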